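\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bE{{\mathbb E}} \def\bP{{\mathbb P}} \def\bZ{{\mathbb Z}}
\def\sE{{\mathcal E}} \def\sG{{\mathcal G}} \def\sL{{\mathcal L}}
\def\eps{\varepsilon} \def\al{\alpha} \def\gam{\gamma} \def\lam{\lambda}
\def\si{\sigma} \def\om{\omega} \def\vp{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\dec}{dec}

\begin{document}

\title{\bf Subdiffusive random walks on graphs roughly isometric to groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
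\maketitle

\begin{abstract}
Simple random walk on an infinite Cayley graph is at least diffusive.
We show that this property is not stable under rough isometries, and
determine by how much it can fail. For each $\al\in[1/3,1/2)$ we construct
conductances, bounded above and below, on a Cayley graph of a lamplighter
group, for which the walk is at distance $t^{\al+o(1)}$ from its starting
point at time $t$. In particular the exponent $1/3$, which is the lower bound
given by isoperimetry, is attained. It follows that the escape exponents of
uniformly elliptic walks on graphs roughly isometric to infinite groups form
exactly the interval $[1/3,1]$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\sG$ be an infinite connected graph, possibly with loops, with graph
distance $d$ and closed balls $B(x,r)$. Give each edge $e$ a conductance
$\om(e)>0$, and set $\mu(x)=\sum_{e\ni x}\om(e)$. We call $(\sG,\om)$
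\emph{uniformly elliptic} if the degrees are bounded and $\om$ lies between two
positive constants. The associated Dirichlet form is
\[
 \sE(f,h)=\sum_{e=\{x,y\}}\om(e)\,(f(x)-f(y))(h(x)-h(y)),
\]
and the associated random walk $X=(X_t,\,t\in\bZ_+,\,\bP^x)$ leaves $x$ along
the edge $e$ with probability $\om(e)/\mu(x)$. We are concerned with the rate
at which $X$ moves away from a base point $o$.

\begin{definition}
The walk has \emph{escape exponent} $\al$ if
$\bE^o d(o,X_t)=t^{\al+o(1)}$ as $t\to\infty$.
\end{definition}

For simple random walk on the Cayley graph of an infinite, finitely generated
group one has the \emph{diffusive lower bound}
\be\label{e:diff}
 \bE^o d(o,X_t)\ge c\,t^{1/2}.
\ee
This is due to Erschler, Vir\'ag, and Lee and Peres; see \cite{LP}.
After work of Amir and Vir\'ag \cite{AV}, Brieussel and Zheng \cite{BZ} showed
that every $\al\in[1/2,1]$ is the escape exponent of a symmetric finitely
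supported random walk on some group. So the exponents of invariant walks are
known.

The proof of \eqref{e:diff} for amenable groups rests on equivariant harmonic
maps into Hilbert space, and so uses the exact symmetry of the walk. It is
natural to ask whether the large scale geometry of the group is enough. Recall
that a map $\psi$ between two graphs is a \emph{rough isometry} if, for some $C$,
\[
 C^{-1}d(x,y)-C\le d(\psi(x),\psi(y))\le C\,d(x,y)+C,
\]
and every vertex of the target is within distance $C$ of the image. The problem
is then the following.

\begin{quote}
Does \eqref{e:diff} hold for every uniformly elliptic graph which is roughly
isometric to an infinite Cayley graph? If not, which escape exponents occur?
\end{quote}

Two classes of groups are understood. In the case of polynomial growth, volume
doubling and the Poincar\'e inequality hold. These are preserved by rough
isometries \cite{CS2} and give Gaussian heat kernel bounds \cite{De}, so the
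exponent is $1/2$. In the non-amenable case the exponent is $1$. For a general
group, the arguments known to be stable are those based on isoperimetry or on
the decay of the heat kernel; see \cite{CS1,PS}. They give the next bound, which
is folklore and for which we claim no novelty.

\begin{proposition}\label{P:third}
Let $(\sG,\om)$ be uniformly elliptic and roughly isometric to an infinite
Cayley graph. Then $\bE^o d(o,X_t)\ge c\,t^{1/3}$ for all large $t$.
\end{proposition}

As far as we know, no value in the gap $[1/3,1/2)$ had been either realised or
excluded, and we are not aware of a published conjecture in either direction.

Other properties of random walks are known to be unstable. The first examples
concern the Liouville property \cite{Ly,Be}. Using related constructions on
trees, Ding and Peres \cite{DP} and Hermon and Peres \cite{HP} showed that a
bounded change of conductances can alter the order of the mixing time of a
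finite graph. Their graphs are far from transitive. Hermon and Kozma \cite{HK}
obtained a triple logarithmic change of the mixing time for finite Cayley graphs
of unbounded degree. On the lamplighter group itself, Lyons, Pemantle and Peres
\cite{LPP} showed that a bias towards the identity can produce positive speed,
but their conductances vary exponentially.

Our examples live on the following graph.

\begin{definition}\label{D:lamp}
Let $q\ge2$. For $k\in\bZ$ and a finitely supported $\si:\bZ\to\bZ_q$, write
$[k,\si]$ for the pair consisting of $k$ and the restriction of $\si$ to
$\bZ\setminus\{k\}$. The \emph{lamplighter graph} $\sL_q$ has these pairs as
vertices, and for each $(k,\si)$ it has an edge $e(k,\si)$ joining $[k,\si]$ to
$[k+1,\si]$. We call $k$ the \emph{position} and $\si_i$ the \emph{lamp} at the
site $i$, and we set $o=[0,0]$.
\end{definition}

Thus the walker erases a lamp when it arrives at a site, and chooses a new value
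for it when it leaves. Put $\eta_i=\si_i$ for $i<k$ and $\eta_i=\si_{i+1}$ for
$i\ge k$. The map $[k,\si]\mapsto(\eta,k)$ identifies $\sL_q$ with the Cayley
graph of $\bZ_q\wr\bZ$ for the generators $(u\delta_0,1)^{\pm1}$, $u\in\bZ_q$.
Simple random walk on $\sL_q$ has escape exponent $1/2$.

\begin{theorem}\label{T:main}
There exist $q$, a power of $2$, and an integer $L$ with the following property.
For each $\al\in[1/3,1/2)$ there are conductances $\om(e)\in\{1,\dots,L\}$ on
$\sL_q$ such that, for all $t\ge2$,
\be\label{e:main}
 c\,t^\al\le\bE^o d(o,X_t)\le\bE^o\max_{s\le t}d(o,X_s)
 \le t^\al\exp\big(C\sqrt{\log t}\,\big).
\ee
In addition, $\log d(o,X_t)/\log t\to\al$, $\bP^o$-a.s.
\end{theorem}

This gives a complete answer to the problem above.

\begin{corollary}\label{C:spec}
(a) The set of escape exponents of uniformly elliptic graphs which are roughly
isometric to infinite Cayley graphs is $[1/3,1]$.\\
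(b) For each $\al\in[1/3,1/2)$ there is a graph of bounded degree, roughly
isometric to $\bZ_2\wr\bZ$, on which simple random walk has escape exponent $\al$.
\end{corollary}

\begin{remark}
1. When $\al=1/3$ the mean exit time from $B(o,r)$ is $r^{3-o(1)}$; see
Proposition \ref{P:slow} and Lemma \ref{L:exit}. On Cayley graphs the mean exit
time is $O(r^2)$. In the transient case, Lyons, Peres, Sun and Zheng \cite{LPSZ}
proved that the mean total time spent in $B(o,r)$ is $O(r^{5/2})$, and
conjectured that it is $O(r^2)$. Our example shows that no bound of either kind
with an exponent less than $3$ is stable under rough isometries.\\
2. Our values of $q$ and $L$ are very large. We do not know whether
\eqref{e:diff} can fail for conductances which are uniformly close to $1$, or
whether the subpolynomial factor in \eqref{e:main} can be removed.
\end{remark}

We now describe the construction when $\al=1/3$. A walker which reaches the
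position $n$ for the first time normally goes back a distance of order $n$,
before it advances again, with probability about $1/n$. Such an excursion takes
time $n^2$. We raise the probability to $n^{-o(1)}$, so that it takes time
$n^{3-o(1)}$ to pass from $n$ to $2n$.

Bounded conductances can drive the walker across a stretch of lamps whose values
are \emph{known}, since a known value can be overwritten in many ways but restored
in only one. This is the principle by which blank tape drives a Brownian
computer; see Bennett \cite{Ben}. The unvisited lamps on the right are known to
be zero, whereas those on the left are random. However, a conductance may depend
on distant lamps. The walker therefore uses a short stretch of zeros on the right
to record the values of a sparse set of lamps on the left. These values are then
known, and can be used to drive the walker to the left.

The main difficulty is that each step goes wrong with a fixed positive
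probability, and at least $\log n$ steps are needed. Excluding all errors would
cost a power of $n$, so the procedure has to tolerate them. We protect the record
by an error correcting code, and arrange for the walker to leave behind lamps
which resist backtracking, rather like the cookies of a multi-excited walk
\cite{Ze}.

Section \ref{s:iso} contains the proof of Proposition \ref{P:third}. In Section
\ref{s:ero} we study an auxiliary process which bounds the damage caused by
errors, and in Section \ref{s:tape} we use it to drive a walker across a tape of
known lamps. The conductances are defined in Section \ref{s:cons}, where we show
that the walk is slow. The matching estimates are derived from an energy
inequality in Section \ref{s:en}, and Section \ref{s:pf} completes the proofs.

The letters $c$ and $C$ stand for positive constants whose values may vary from
line to line, and which may depend on $\al$. Numbered constants keep their values.

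\section{A lower bound from isoperimetry}\label{s:iso}

\begin{proof}[Proof of Proposition \ref{P:third}]
Let $\psi$ be a rough isometry from the Cayley graph to $\sG$, and let $V(r)$ be
the cardinality of a ball of radius $r$ in the Cayley graph. Write $\partial$ for
the edge boundary. By \cite{CS1}, a subset $U'$ of the group with
$|U'|\le V(R)/2$ satisfies $|U'|\le CR\,|\partial U'|$. If $U\subset\sG$ is finite
and $U'=\psi^{-1}(U)$, then since the degrees are bounded,
\[
 |U'|\le C|U|,\qquad |\partial U'|\le C|\partial U|,\qquad
 |U|\le C(|U'|+|\partial U|).
\]
Hence there is $C_1$ such that $|U|\le CR\,|\partial U|$ whenever
$\mu(U)\le V(R)/C_1$. By Cheeger's inequality, the smallest Dirichlet eigenvalue
of such a set satisfies $\lam_1(U)\ge cR^{-2}$.

We use the truncation method of \cite{Gr}. Let $P$ be the transition operator,
and set
\[
 s=2C_1/V(R),\qquad u_t(y)=\bP^o(X_t=y)/\mu(y),\qquad v_t=(u_t-s)_+ .
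\]
Then $v_{t+1}\le Pv_t$, and $U=\supp v_t\cup\supp v_{t+1}$ has $\mu(U)\le2/s$.
The operator $1_UP1_U$ is self-adjoint on $L^2(\mu)$ and has non-negative
entries, so its norm is $1-\lam_1(U)$. Thus
$\|v_{t+1}\|_2\le(1-cR^{-2})\|v_t\|_2$, and for $B=B(o,r)$ we obtain
\be\label{e:ball}
 \bP^o(X_t\in B)\le\frac{2C_1\mu(B)}{V(R)}+C\mu(B)^{1/2}e^{-ct/R^2}.
\ee
For some integer $C_2$ we have $\mu(B)\le CV(C_2r)\le e^{Cr}$. Placing disjoint
balls along a geodesic gives $V(3jC_2r)\ge jV(C_2r)$. Take $R=3jC_2r$, where $j$
is a large constant. The first term in \eqref{e:ball} is then at most $1/4$, and
so is the second once $t\ge Cr^3$.
\end{proof}

\section{An erosion process}\label{s:ero}

We fix the following constants for the rest of the paper:
\begin{gather*}
 \kappa=512,\qquad K=4\kappa,\qquad g=2^{35},\qquad b=(16g)^2,\\
 q=Kbg=2^{124},\qquad L=qK,\qquad \theta=1/124,\qquad \eps=5(\kappa+1)/g .
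\end{gather*}
They satisfy $q^\theta=2$ and $\eps\le2^{-16}\theta$.

Define random sets $A_t\subset\{1,\dots,t\}$, with $A_0=\emptyset$, as follows.
With probability $1-\eps$ step $t$ is \emph{quiet}, and $A_t=A_{t-1}\cup\{t\}$.
Otherwise, each $s\in A_{t-1}$ independently \emph{resists} with probability
$\kappa/(\kappa+t-s)$, and we obtain $A_t$ by deleting from $A_{t-1}$ all elements
above the largest one which resists. If none resists then $A_t=\emptyset$.
So if $s_1>s_2>\cdots$ are the elements of $A_{t-1}$, the conditional probability
that step $t$ is not quiet and deletes at least $i$ of them is
\be\label{e:del}
 \eps\prod_{h=1}^i\Big(1+\frac{\kappa}{t-s_h}\Big)^{-1},
 \qquad 0\le i\le|A_{t-1}|.
\ee

\begin{lemma}\label{L:ero}
Let $\ell,T\ge1$, and write $A_T\cup\{T+1\}=\{t_1<\dots<t_r\}$. With probability
at least $15/16-CT\ell^{-4}$ we have
\be\label{e:good}
 t_1=1,\qquad t_j-t_i\le j-i+\theta\ell\quad\text{whenever } i<j\le i+\ell .
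\ee
\end{lemma}

\begin{proof}
The fate of the elements in $[s,\infty)$ does not depend on the elements below
$s$. Hence $A_t\cap[s,t]$ is a translated copy of $A_{t-s+1}$, independent of
$A_{s-1}$. Further, if $s\in A_t$ then $A_t\cap[1,s-1]=A_{s-1}$. It follows that
$\{t+1-s:s\in A_t\}$ has the law of $\mathcal R\cap[1,t]$, where $\mathcal R$ is
the set of partial sums of i.i.d.\ random variables $Y_1,Y_2,\dots$, which a
priori may be infinite, with $f_n=\bP(Y_1=n)=\bP(A_n=\{1\})$.

Set $p_n=\bP(Y_1>n)$, $u_0=v_0=1$, and for $n\ge1$,
\[
 u_n=\bP(n\in\mathcal R)=\bP(1\in A_n),\qquad
 v_n=\bE\Big[1_{\{n\in\mathcal R\}}
 \prod_{i\in\mathcal R\cap[1,n]}(1+\kappa/i)^{-1}\Big].
\]
Let $h_n=u_{n-1}-u_n$. For $n\ge1$ we have
\be\label{e:ren}
 h_n=\eps v_{n-1},\qquad p_n=\sum_{k=1}^nh_kp_{n-k},\qquad
 \Big(1+\frac\kappa n\Big)v_n=\sum_{k=1}^nf_kv_{n-k}.
\ee
The first identity follows from \eqref{e:del}. The second comes from taking
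differences in the renewal identity $\sum_{k=0}^np_ku_{n-k}=1$, and the third from
decomposing according to the last renewal before $n$.

Let $\eta=2^{12}\eps\le\theta/16$. We prove by induction on $N$ that
\be\label{e:ind}
 \sum_{n=1}^N(1+n)^7h_n\le\eta .
\ee
This is clear for $N=1$. Assume it for $N$, and put
$\Sigma=\sum_{n=1}^N(1+n)^7p_n$. The weight $(1+n)^7$ is submultiplicative, so the
second identity in \eqref{e:ren} gives $\Sigma\le\eta(1+\Sigma)$. Thus
$\Sigma\le2\eta$, and
\be\label{e:mom}
 \sum_{k=1}^Nk^8f_k\le\bE(Y_1\wedge N)^8\le1+8\Sigma\le2 .
\ee
Multiply the third identity by $n^8$ and sum over $1\le n\le N$. Since
$(j+k)^8\le j^8+255j^7k^8$ for $j,k\ge1$, we obtain
\[
 \sum_{n=1}^N(n^8+\kappa n^7)v_n\le2+\sum_{j=1}^N(j^8+510j^7)v_j .
\]
As $\kappa=512$, this gives $\sum_{n=1}^Nn^7v_n\le1$. Therefore
\[
 \sum_{n=1}^{N+1}(1+n)^7h_n=\eps\sum_{n=0}^N(n+2)^7v_n\le\eps(2^7+3^7)\le\eta,
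\]
which completes the induction.

Letting $N\to\infty$ we find that $\bE Y_1^8\le2$ and
$\bE(Y_1-1)\le2\eta\le\theta/2$. Also $\bP(t_1=1)=u_T\ge1-\eta\ge15/16$.
A sum of $\ell$ independent centred copies of $Y_1$ has eighth moment at most
$C\ell^4$, so
\[
 \bP\Big(\sum_{j=i}^{i+\ell-1}(Y_j-1)>\theta\ell\Big)\le C\ell^{-4}.
\]
Summing over $1\le i\le T$ proves the lemma.
\end{proof}

\section{Crossing a tape of known lamps}\label{s:tape}

Fix disjoint subsets $S_1,\dots,S_b$ of $\bZ_q$, each with $g$ elements. Their
union $S$ has $q/K$ elements. Set $a_0(u)=1$ if $u\in S$, and $a_0(u)=K$
otherwise. Then
\be\label{e:avg}
 \frac1q\sum_{u\in\bZ_q}\frac1{a_0(u)}\le\frac2K .
\ee

Let $\ell\ge1$ and $M\ge2$. A \emph{tape} with sites $0,\dots,M$ is given by a word
$w\in\bZ_q^{\{1,\dots,M\}}$, a \emph{message}
$\nu_0,\dots,\nu_{M-1}\in\{1,\dots,b\}$, and lengths
$0<\lam_0\le\dots\le\lam_{M-1}$ such that
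\be\label{e:len}
 \lam_{i}\le2\lam_j\quad\text{whenever } i\le j+\ell .
\ee
We form vertices $[k,\si]$ and edges $e(j,\si)$ as in Definition \ref{D:lamp},
with $\si\in\bZ_q^{\{0,\dots,M\}}$, and set
\be\label{e:a}
 a(j,\si)=\begin{cases}
 L&\text{if $\si_j\in S_{\nu_j}$ and $\si_i=w_i$ for all $i>j$},\\
 a_0(\si_j)&\text{otherwise.}\end{cases}
\ee
The \emph{tape chain} is the walk in which $e(j,\si)$ has conductance
$a(j,\si)/\lam_j$, stopped when its position is $0$ or $M$.

\begin{definition}
The state $[k,\si]$ is a \emph{front state} if $\si_i=w_i$ for all $i>k$.
It is \emph{tidy} if the following hold.\\
(T1) $\si_i=w_i$ for all $i>k+\theta\ell$.\\
(T2) Every interval of at most $\ell$ sites in $[1,k-1]$ contains at most
$\theta\ell$ sites $i$ with $\si_i\notin S_{\nu_i}$.
\end{definition}

\begin{proposition}\label{P:tape}
There is an absolute constant $c_1>0$ with the following property. Suppose that
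$\ell\le M\le c_1\ell^4$, and start the tape chain from a front state with position
$1$. Then with probability at least $1/2$ it stops at position $M$, and all the
states it visits, including the last, are tidy.
\end{proposition}

\begin{proof}
Divide the path into \emph{rounds} at its successive visits to front states. Let
$y_t$ be the position at the start of round $t$, so that $y_1=1$. Call a round
\emph{regular} if it consists of one step to the right along an edge with $a=L$.
If round $t$ is regular then the lamp at $y_t$ lies in $S_{\nu_{y_t}}$ until that
site is next visited.

\smallskip\noindent\emph{Step 1: a single round.}
Consider a front state with position $j$. There are $g$ edges which give a regular
round, each of conductance $L/\lam_j$. The other edges to the right have total
conductance at most $qK/\lam_j=L/\lam_j$. An edge to the left can have $a=L$ only if
$\si_j=w_j$, so these edges have total conductance at most
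$2L/\lam_{j-1}\le4L/\lam_j$. Thus the round is irregular with probability at most
$5/g$.

The round has more than one step only if the first step is to the left and sets
$\si_j\ne w_j$. It then lasts until the position returns to $j$, or the chain
stops. In the meantime $a(i,\si)=a_0(\si_i)$ on all edges available to the chain.
In particular we always have $y_{t+1}\le y_t+1$.

Suppose that during such an excursion the chain is at $y+1<j$, that $\si_y\in S$,
and that $j-y\le\ell$. We claim that
\be\label{e:block}
 \bP(\text{the position reaches $y$ before $j$})
 \le\Big(1+\frac\kappa{j-y}\Big)^{-1}.
\ee
For $y<i\le j$, let $\pi_i(u)$ be the probability of reaching $j$ before $i-1$,
starting from position $i$ with $\si_{i-1}=u$. This does not depend on the other
lamps to the left of $j$, and $\pi_j=1$. For $y<i<j$ a first step decomposition
gives
\[
 \pi_i(u)=\frac{\Lambda_i}{\Lambda_i+a_0(u)/\lam_{i-1}},\qquad\text{where }
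 \Lambda_i=\frac1q\sum_v\frac{a_0(v)}{\lam_i}\,\pi_{i+1}(v).
\]
With the convention $1/\Lambda_j=0$, we deduce from Jensen's inequality and
\eqref{e:avg} that
\[
 \Lambda_i=\frac1q\sum_v\Big(\frac{\lam_i}{a_0(v)}+\frac1{\Lambda_{i+1}}\Big)^{-1}
 \ge\Big(\frac{2\lam_i}K+\frac1{\Lambda_{i+1}}\Big)^{-1}.
\]
So by \eqref{e:len}, $1/\Lambda_{y+1}\le4(j-y)\lam_y/K$. The probability in
\eqref{e:block} equals $(1+\lam_y\Lambda_{y+1})^{-1}$, and the claim follows.

\smallskip\noindent\emph{Step 2: coupling with the erosion process.}
We construct $(A_t)$ together with the chain, one step for each round, and aim to
maintain the property
\begin{quote}
$(*)_t$\quad for each $s\in A_t$, round $s$ was regular, and the chain has not
returned to the site $y_s$ by the end of round $t$.
\end{quote}
Suppose that $(*)_{t-1}$ holds and that the chain has not stopped. Let
$s_1>\dots>s_p$ be the elements of $A_{t-1}$ which are at least $t-\ell$. Then
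$y_t>y_{s_1}>\dots>y_{s_p}$, the lamps at the sites $y_{s_h}$ lie in $S$, and
$y_t-y_{s_h}\le t-s_h\le\ell$. Apply \eqref{e:block} at the first visits to
$y_{s_2}+1,\dots,y_{s_i}+1$. We find that, given the past, the probability that
round $t$ is irregular and visits $y_{s_1},\dots,y_{s_i}$ is at most
\[
 \frac5g\prod_{h=2}^i\Big(1+\frac\kappa{t-s_h}\Big)^{-1}
 \le\eps\prod_{h=1}^i\Big(1+\frac\kappa{t-s_h}\Big)^{-1},\qquad 0\le i\le p .
\]
Compare this with \eqref{e:del}. Using an independent uniform variable, we can
perform step $t$ of the erosion process, with its correct conditional law, in such
a way that it is not quiet if round $t$ is irregular, and it deletes $s_i$ if round
$t$ visits $y_{s_i}$. Then $(*)_t$ holds provided that
\be\label{e:meet}
 A_t\cap[t-\ell,t]\ne\emptyset .
\ee
Indeed, this is clear if the step is quiet. Otherwise \eqref{e:meet} means that
some $s_i$ survives, and the chain stayed to the right of $y_{s_i}$ for each such
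$i$. Once the chain has stopped, or $(*)_t$ has failed, we continue the erosion
process independently.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $T=2M$. If $c_1$ is small then by Lemma \ref{L:ero} the event \eqref{e:good}
has probability at least $1/2$. We work on this event. Since
$A_T\cap[1,t]\subset A_t$, condition \eqref{e:meet} holds for all $1\le t\le T$.
So $(*)_t$ holds for each round $t\le T$ which takes place. As $1\in A_T$, the chain
does not return to the site $1$ in these rounds, and so does not stop at $0$.
By \eqref{e:good},
\[
 2M=t_r-t_1\le(1+\theta)|A_T|+\theta\ell,
\]
and hence $|A_T|\ge M$. If the chain had not stopped by the end of round $T$, the
sites $y_s$, $s\in A_T$, would be distinct points of $[1,M-1]$. This is impossible,
so the chain stops at $M$.

It remains to check that the states are tidy. The initial state is. Consider a
state with position $k$ at the start of, or inside, round $t\ge2$; we regard the
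final state as the start of a further round. Let $t_1<\dots<t_i$ be the elements of
$A_T$ below $t$. Then
\[
 y_{t_i}<k\le y_t\le y_{t_i}+t_{i+1}-t_i\le y_{t_i}+1+\theta\ell .
\]
All lamps beyond $y_t$ agree with $w$, so (T1) holds. The sites
$1=y_{t_1}<\dots<y_{t_i}$ are the left endpoints of $i$ cells which partition
$[1,y_t-1]$. The $h$th cell has at most $t_{h+1}-t_h$ sites, and its first site $y$
has $\si_y\in S_{\nu_y}$. An interval of at most $\ell$ sites meets at most $\ell$
consecutive cells, so (T2) follows from \eqref{e:good}.
\end{proof}

\section{Construction of the conductances}\label{s:cons}

Write $\al=1/(2+\gam)$, where $\gam\in(0,1]$. For each large integer $m$ set
$n=2^m$ and $\ell=\lceil2(m/c_1)^{1/2}\rceil$. Let $J$ be the largest integer with
$\ell\,2^{J+3}\le n^\gam$, and put
\[
 I=J\ell+2,\qquad M=(I+J)\ell .
\]
Since $1\le J\le m$, we have $M\le4m\ell^2\le c_1\ell^4$. Divide $\{1,\dots,M\}$
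into the blocks $B_i=\{(i-1)\ell+1,\dots,i\ell\}$, and set
\[
 \lam_j=1\ \text{ for } 0\le j\le I\ell,\qquad
 \lam_j=2^i\ \text{ for } j\in B_{I+i},\ 1\le i\le J .
\]
These lengths satisfy \eqref{e:len}. We use only those $m\ge m_0$, where $m_0$ is so
large that for all such $m$ we have $2^\ell\ge q$ and
\be\label{e:size}
 \sum_{j<M}\lam_j\le I\ell+1+\ell\,2^{J+1}\le\frac{n^\gam}2,\qquad
 \lam_{M-1}=2^J\ge\frac{n^\gam}{16\ell}.
\ee

Let $z_i=n+i(I\ell+1)$ and $Q=\lfloor(n-1)/(I\ell+1)\rfloor$. We call the sites
$z_1,\dots,z_Q$ \emph{marked}. They lie in $(n,2n)$, so a marked site determines
$m$. The \emph{track} of a marked site $z$ is the sequence
\[
 x_j=z-\sum_{h<j}\lam_h,\qquad 0\le j\le M .
\]
If $z=z_i$ then $x_1,\dots,x_{I\ell}$ are the sites strictly between $z_{i-1}$ and
$z_i$. The rest of the track becomes sparser and sparser, and $x_M>n/2$.

\medskip\noindent{\bf The code.}
Let $W$ be the set of words in $\bZ_q^\ell$ with at most $\theta\ell$ letters outside
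$S_1$. Then $|W|\le2^\ell g^\ell q^{\theta\ell}=(4g)^\ell$. We use the
Gilbert--Varshamov argument: a maximal subset of $\{1,\dots,b\}^\ell$ whose Hamming
distances all exceed $\ell/2$ has at least
\[
 b^\ell/(2^\ell b^{\ell/2})=(8g)^\ell\ge q|W|
\]
elements. Fix an injection $\enc$ from $W\times\bZ_q$ into such a subset. As the
sets $S_i$ are disjoint, there is a map $\dec:\bZ_q^\ell\to W\times\bZ_q$ such that,
for $\zeta\in W\times\bZ_q$,
\be\label{e:dec}
 \dec(v)=\zeta\quad\text{if $v_h\in S_{\enc(\zeta)_h}$ for all but at most
 $\ell/4$ indices $h$.}
\ee
Extend $\enc$ arbitrarily to $\bZ_q^\ell\times\bZ_q$.

Given a word $\xi=(\xi_1,\dots,\xi_M)$, define a message $\nu(\xi)$ and a
\emph{reconstruction} $(\hat\xi_h,\ 2\ell<h\le M)$ by
\be\label{e:msg}
 \nu(\xi)|_{B_i}=\enc\big(\xi|_{B_{i+2}},\,\xi_{I\ell+i}\big),\qquad
 \big(\hat\xi|_{B_{i+2}},\,\hat\xi_{I\ell+i}\big)=\dec\big(\xi|_{B_i}\big)
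\ee
for $1\le i\le I-2=J\ell$, and $\nu_j(\xi)=1$ for all other $j$. So each of these
blocks is meant to record the block two places ahead of it, together with one lamp
from the sparse part of the track. For $2\ell\le j<M$ set
\[
 a^*(j,\xi)=\begin{cases}
 L&\text{if $\xi_j\in S_{\nu_j(\xi)}$ and $\xi_h=\hat\xi_h$ for
 $j<h\le(j+\ell)\wedge M$},\\
 a_0(\xi_j)&\text{otherwise.}\end{cases}
\]
In contrast with \eqref{e:a}, this depends only on the current word $\xi$.

\begin{definition}\label{D:om}
Let $e=e(k,\si)$ be an edge of $\sL_q$ with $k\ge0$, and let
$z=\max(\{k\}\cup\supp\si)$.\\
(1) Suppose that $z>k$ and $z$ is marked. Let $(x_j)$ be its track, and
$\xi_j=\si_{x_j}$. If $x_{j+1}\le k<x_j$ for some $2\ell\le j<M$, set
$\om(e)=a^*(j,\xi)$. If not, set $\om(e)=1$.\\
(2) In all other cases set
\[
 \om(e)=\begin{cases}
 L&\text{if $z=k$ and $\si_k\in S_1$},\\
 1&\text{if $z-k>z^\gam$},\\
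 a_0(\si_k)&\text{otherwise.}\end{cases}
\]
Extend $\om$ to the edges with $k<0$ by requiring it to be invariant under the
automorphism of $\sL_q$ induced by the reflection $i\mapsto-i$ of $\bZ$.
\end{definition}

Then $\om$ takes values in $\{1,K,L\}$. By \eqref{e:size}, in both cases of the
definition,
\be\label{e:flat}
 \om(e)=1\quad\text{whenever } z-k>z^\gam .
\ee
Let $H_k$ be the first time that the position of $X$ is $k$, and let
$\tau_r=H_r\wedge H_{-r}$.

\begin{lemma}\label{L:trial}
Let $m\ge m_0$ and $1\le i\le Q$. Under $\bP^o$, on the event
$\{H_{z_{i-1}+1}<\infty\}$ and conditionally on the path up to that time,
\[
 H_{z_i+1}-H_{z_{i-1}+1}\ge n^2/32
\]
with probability at least $n^{\gam-1}e^{-C\sqrt m}$.
\end{lemma}

\begin{proof}
Write $z=z_i$, and let $(x_j)$ be its track. We ask the walk to pass through four
stages. Each probability below is conditional on the preceding stages.

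\smallskip\noindent\emph{Stage 1: moving out.}
At time $H_{z_{i-1}+1}$ all lamps to the right of the walker are zero. While the
position is strictly between $z_{i-1}$ and $z$, case (2) of Definition \ref{D:om}
applies, and its second line is not used because $I\ell\le n^\gam$. So the walk is
a tape chain on the sites $z_{i-1},\dots,z$, with $w\equiv0$, $\nu\equiv1$ and unit
lengths. By Proposition \ref{P:tape}, with probability at least $1/2$ it reaches $z$
in a tidy state. Now let $w_j$, $1\le j\le M$, denote the lamp at $x_j$ at time
$H_z$. By (T2),
\be\label{e:W}
 w|_{B_h}\in W,\qquad 1\le h\le I .
\ee

\smallskip\noindent\emph{Stage 2: turning round.}
The walk makes $2\ell+1$ steps to the left. It leaves a non-zero lamp at $z$, and a
lamp in $S_{\nu_j(w)}$ at $x_j$ for $1\le j\le2\ell$. This has probability at least
$(2qL)^{-2\ell-1}$. Until the walker returns to $z$, case (1) of Definition
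\ref{D:om} applies to all the edges $e(k,\si)$ with $k\ge0$ which it meets.

\smallskip\noindent\emph{Stage 3: following the track.}
The walker is now at $x_{2\ell+1}$. Observe it at its successive visits to distinct
sites of the track, until it reaches $x_{2\ell}$ or $x_M$, and retain only the lamps
$\xi$ on the track. Strictly between $x_{j+1}$ and $x_j$ these lamps do not change,
and all $2q$ available edges have conductance $a^*(j,\xi)$. The position there is a
simple random walk, so having entered this gap the walker crosses it with probability
$1/\lam_j$. The observed process is therefore the walk on the sites $2\ell,\dots,M$
with conductances $a^*(j,\xi)/\lam_j$.

We compare it with the tape chain on the same sites, with word $w$, message $\nu(w)$
and lengths $\lam_j$, the site $2\ell$ playing the role of $0$. Let $[k,\xi]$, with
$2\ell<k<M$, be a tidy state of that chain, where $\xi_1,\dots,\xi_{2\ell}$ are the
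lamps written in Stage 2. We claim that for $j\in\{k-1,k\}$, and any value of $\xi_k$,
\be\label{e:same}
 a^*(j,\xi)=a(j,\xi).
\ee
Let $j\in B_p$. By (T1), $\xi_h=w_h$ for $h>j+\ell$. By \eqref{e:msg}, $\nu_j(\xi)$
depends only on these letters, and so $\nu_j(\xi)=\nu_j(w)$. Next let
$j<h\le(j+\ell)\wedge M$, so that $h\in B_p\cup B_{p+1}$. The letter $\hat\xi_h$ is
decoded from a block whose index is at least two less than that of the block
containing $h$. This block has index at most $p-1$, and so lies in $[1,k-1]$. By
Stage 2 or by (T2), it has at most $\theta\ell\le\ell/4$ sites $y$ with
$\xi_y\notin S_{\nu_y(w)}$. Hence \eqref{e:dec} and \eqref{e:W} give $\hat\xi_h=w_h$.
The conditions for $a^*=L$ and for $a=L$ are thus equivalent, which proves
\eqref{e:same}.

It follows that a path of tidy states has the same probability for the two
processes. By Proposition \ref{P:tape}, with probability at least $1/2$ the walker
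reaches $x_M$ before $x_{2\ell}$.

\smallskip\noindent\emph{Stage 4: losing time.}
The edges between the positions $x_M-n/2$ and $x_M$ have conductance $1$, and those
between $x_M$ and $x_{M-1}$ have conductance at most $L$. By the argument used for the
gaps in Stage 3, the walker reaches $x_M-n/4$ before $x_{M-1}$ with probability at
least
\[
 \frac{4/n}{4/n+L/\lam_{M-1}}\ge\frac{\lam_{M-1}}{Ln}\ge\frac{n^{\gam-1}}{16L\ell}.
\]
Its position is then a simple random walk until it has moved a distance $n/4$. By
Kolmogorov's inequality this takes more than $n^2/32$ steps with probability at least
$1/2$.

The site $z+1$ is not visited in any of these stages. Multiplying the probabilities,
and using $\ell\le C\sqrt m$, gives the result.
\end{proof}

\begin{proposition}\label{P:slow}
There exists $C_3$ such that, for all large $r$,
\[
 \bP^o\Big(\tau_r<r^{2+\gam}e^{-C_3\sqrt{\log r}}\Big)\le2\exp(-r^{\gam/2}).
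\]
\end{proposition}

\begin{proof}
Choose $n=2^m$ with $2n\le r<4n$, and let $p=n^{\gam-1}e^{-C\sqrt m}$ be the bound in
Lemma \ref{L:trial}. Call $i\le Q$ a success if $H_{z_{i-1}+1}=\infty$, or if the event
in that lemma occurs. The number of successes stochastically dominates a binomial
$(Q,p)$ variable, and so is at least $Qp/2$ outside an event of probability at most
$e^{-Qp/8}$. Since $z_Q+1\le r$, we obtain
\[
 \bP^o\big(H_r<n^2Qp/64\big)\le e^{-Qp/8}.
\]
Now $Qp\ge n^\gam e^{-C\sqrt m}$, and by symmetry the same estimate holds for $H_{-r}$.
\end{proof}

\section{An energy inequality and its consequences}\label{s:en}

In this section the only properties of $\om$ which we use are the bounds
$1\le\om\le L$, the property \eqref{e:flat}, and invariance under reflection.

For $x=[k,\si]$, let $[\rho_-(x),\rho_+(x)]$ be the smallest interval which contains
$k$ and all the non-zero lamps. Set
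\[
 D_+=\rho_+-k,\quad D_-=k-\rho_-,\quad D=D_+\wedge D_-,\quad
 N=|\rho_+|\vee|\rho_-| .
\]
Along an edge each of these functions changes by at most $1$, and $\rho_\pm$ can change
only if $D_\pm=0$ at both endpoints. A path from $o$ to $x$ must visit every non-zero
lamp. In the other direction, one can reach $o$ from $x$ by moving to $N(x)$, then to
$-N(x)$, and then to $0$. Hence
\be\label{e:dist}
 N(x)\le d(o,x)\le5N(x).
\ee

\begin{lemma}[Hardy inequality]\label{L:hardy}
For finitely supported $f$,
\[
 \sum_x\frac{f(x)^2}{(1+D(x))^2}\le C\,\sE(f,f).
\]
\end{lemma}

\begin{proof}
Let $P_0$ be the transition operator of simple random walk on $\sL_q$, and let
$h=4^{-\rho_+}(1+D_+)^{1/2}$. Where $D_+\ge1$, writing $s=(1+D_+)^{-1}$,
\[
 P_0h/h=\tfrac12\big(\sqrt{1+s}+\sqrt{1-s}\,\big)\le1-s^2/8 .
\]
Where $D_+=0$ we have $P_0h/h\le1/8+2/q+1/\sqrt2\le9/10$. So everywhere
$h-P_0h\ge h/(10(1+D_+)^2)$. Sum the elementary inequality
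\[
 (f(x)-f(y))^2\ge(h(x)-h(y))\Big(\frac{f(x)^2}{h(x)}-\frac{f(y)^2}{h(y)}\Big)
\]
over the edges. As $\om\ge1$, we obtain $\sE(f,f)\ge2q\sum_xf^2(h-P_0h)/h$. This is the
required bound with $D_+$ in place of $D$. Adding the corresponding bound for $D_-$
completes the proof.
\end{proof}

Let $U_r=\{x:N(x)<r\}$. For a walk started in $U_r$, the exit time from $U_r$ is
$\tau_r$, and at that time $N=r$ and $D=0$. For $x\in U_r$ let
\[
 \vp_x(y)=\mu(y)^{-1}\,\bE^x\sum_{t<\tau_r}1_{\{X_t=y\}}
\]
be the Green function of $U_r$. It satisfies $\sE(\vp_x,f)=f(x)$ whenever
$\supp f\subset U_r$.

\begin{lemma}\label{L:exit}
For all $r\ge1$ and $x\in U_r$ we have $\bE^x\tau_r\le Cr^{2+\gam}$.
\end{lemma}

\begin{proof}
Put $s=1/|U_r|\ge e^{-Cr}$, $v=\vp_x\vee s$ and $f=\sqrt v-\sqrt s$. The value
$\vp_x(x)$ is the effective resistance from $x$ to $U_r^c$, and so is at most $r$. Since
$4(\sqrt{u}-\sqrt{u'})^2\le(u-u')(\log u-\log u')$ for $u,u'>0$,
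\[
 4\sE(f,f)\le\sE\big(\vp_x,\log(v/s)\big)=\log(v(x)/s)\le Cr .
\]
As $\vp_x\le2f^2+2s$, Lemma \ref{L:hardy} gives
\be\label{e:occ}
 \bE^x\sum_{t<\tau_r}(1+D(X_t))^{-2}\le Cr .
\ee

Let $R=\lceil r^\gam\rceil\le r$. By \eqref{e:flat}, all edges at a vertex of $U_r$ with
$D>R$ have conductance $1$. So while $D>R$ the position is a simple random walk, and
$\rho_\pm$ are constant. Say that an \emph{excursion} begins when $D\ge2R$, and ends
when next $D\le R$. The walk cannot leave $U_r$ during an excursion. Outside the
excursions $D<2R$, so by \eqref{e:occ} the mean time spent there before $\tau_r$ is at
most $CR^2r$.

An excursion which begins at time $0$ has mean duration at most $r^2$. Any other
excursion begins with $D=2R$, and has conditional mean duration at most $2rR$. In such
an excursion we have $R<D<3R$ until the position has moved a distance $R$, which takes
mean time $R^2$. Its conditional mean contribution to the sum in \eqref{e:occ} is
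therefore at least $1/16$. So the mean number of these excursions before $\tau_r$ is at
most $Cr$. Altogether $\bE^x\tau_r\le CR^2r+r^2+Cr^2R\le Cr^{2+\gam}$.
\end{proof}

The last estimate shows that the walk does not come back. We use the exponential weight
method of Davies \cite{Da}. As in \cite[Section 2]{AB}, the energy of the weight is
controlled by an integral inequality, here Lemma \ref{L:hardy}, and is then absorbed.

\begin{lemma}\label{L:noret}
There exists $c_2>0$ such that, for all $r\ge1$,
\[
 \bP^o\big(d(o,X_t)\le c_2r\text{ for some } t\ge\tau_r\big)\le Ce^{-cr}.
\]
\end{lemma}

\begin{proof}
Let $\vp=\vp_o$ be the Green function of $U_{r'}$, where $r'$ is large. By Lemma
\ref{L:hardy}, $\vp(o)^2\le C\sE(\vp,\vp)=C\vp(o)$, so that
$\mu(o)^{-1}\le\vp(o)\le C$. Let $\chi=e^{\delta N}$, with $0<\delta\le1$. Expanding on
each edge gives
\[
 \sE(\chi\vp,\chi\vp)=\sE(\vp,\chi^2\vp)
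 +\sum_{e=\{x,y\}}\om(e)\vp(x)\vp(y)(\chi(x)-\chi(y))^2 .
\]
The first term on the right equals $\vp(o)$. Only edges with $D=0$ at both endpoints
contribute to the second, which is therefore at most
\[
 C\delta^2\sum_{x:\,D(x)=0}\chi(x)^2\vp(x)^2\le C\delta^2\,\sE(\chi\vp,\chi\vp).
\]
Fixing $\delta$ small enough, we obtain $\sE(\chi\vp,\chi\vp)\le C$. By Lemma
\ref{L:hardy} again, $\vp(x)\le Ce^{-\delta N(x)}$ if $D(x)=0$. Now $\vp(x)/\vp(o)$ is
the probability, starting from $x$, of hitting $o$ before leaving $U_{r'}$. Letting
$r'\to\infty$,
\[
 \bP^x(X\text{ hits }o)\le Ce^{-\delta N(x)}\quad\text{if } D(x)=0 .
\]
From any point of $B(o,c_2r)$ the walk hits $o$ with probability at least
$(2qL)^{-c_2r}$. Choose $c_2=\delta/(2\log(2qL))$, and apply the strong Markov property
at $\tau_r$.
\end{proof}

\section{Proofs of the main results}\label{s:pf}

\begin{proof}[Proof of Theorem \ref{T:main}]
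We use the conductances of Definition \ref{D:om}. After adjusting the constants it is
enough to consider large $t$.

For the upper bound, let $r=\lceil t^\al\exp(C_3\sqrt{\log t}\,)\rceil$. Then $r\le t$,
and so $r^{2+\gam}e^{-C_3\sqrt{\log r}}>t$. By \eqref{e:dist} and Proposition
\ref{P:slow},
\[
 \bP^o\Big(\max_{s\le t}d(o,X_s)>5r\Big)\le\bP^o(\tau_r\le t)\le2\exp(-t^{\gam/6}).
\]
Since $d(o,X_s)\le s$, this gives the upper bound in \eqref{e:main}. By the
Borel--Cantelli lemma it also gives $\limsup\log d(o,X_t)/\log t\le\al$ a.s.

For the lower bound, Lemma \ref{L:exit} and the Markov property imply that
$\bP^o(\tau_r>t)\le2\exp(-ct/r^{2+\gam})$. Together with Lemma \ref{L:noret} this yields
\[
 \bP^o\big(d(o,X_t)\le c_2r\big)\le2\exp(-ct/r^{2+\gam})+Ce^{-cr}.
\]
If $r$ is the integer part of a small multiple of $t^\al$ then the right side is at most
$1/2$, which proves the lower bound in \eqref{e:main}. If
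$r=\lfloor(t/\log^2t)^\al\rfloor$ then the right side is summable in $t$, and so
$\liminf\log d(o,X_t)/\log t\ge\al$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:spec}]
(a) An escape exponent is at most $1$, and is at least $1/3$ by Proposition
\ref{P:third}. The values in $[1/3,1/2)$ are given by Theorem \ref{T:main}. For each
$\al\in[1/2,1]$, \cite[Theorem 1.1]{BZ} provides a finitely generated group and a
symmetric finitely supported random walk on it whose mean displacement is comparable
to $t^\al$.

(b) Write $q=2^j$. The graph $\sL_q$ does not depend on the group structure of the set
of lamp values, so it is also a Cayley graph of $(\bZ_2)^j\wr\bZ$. This group is
isomorphic to a subgroup of index $j$ in $\bZ_2\wr\bZ$. Replace each edge $e$ of $\sL_q$
by $\om(e)$ parallel paths of length $2$. The new graph has bounded degree and is roughly
isometric to $\bZ_2\wr\bZ$, and distances between the old vertices are doubled. Simple
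random walk on it, started at $o$, has at time $2t$ the law of $X_{Z}$, where $Z$ is an
independent binomial $(t,1/2)$ variable. By \eqref{e:main} its escape exponent is $\al$.
\end{proof}

\end{document}
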